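# Exact recovery and the minimum gap of quantum annealing on the stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum adiabatic algorithm minimizes a cost function by slowly turning off a transverse field, and its running time is controlled by the smallest spectral gap met along the way. For random frustrated instances, predictions of a polynomially small gap have rested on numerics and on non-rigorous methods.

We determine the order of this gap for the planted bisection problem. For edge probabilities $a\log n/n$ and $b\log n/n$ with $\sqrt a-\sqrt b>\sqrt2$, the minimum gap is $\Theta(n^{-1/3})$ with high probability. The unmodified algorithm therefore recovers the two communities exactly in polynomial time, down to the information-theoretic threshold. This follows from a deterministic theorem that also covers planted noisy 2-XOR and Ising ferromagnets on strong expanders.

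## I. Introduction

The quantum adiabatic algorithm [KN98, FGGS00] starts in the ground state of a transverse field and deforms that field into a classical cost function. If the gap above the ground state stays inverse polynomial, the algorithm finds an optimum in polynomial time. Its performance on random instances has been studied since the simulations of [FGG+01]. A basic problem is to prove that it succeeds on a natural ensemble of random frustrated instances, where the spectrum cannot be computed by symmetry.

The planted bisection problem, or two-community stochastic block model (SBM), is the standard test for such a statement. It was used by Jerrum and Sorkin [JS98] to analyze the Metropolis algorithm, and its limits are known. With edge probabilities $a\log n/n$ inside the communities and $b\log n/n$ across them, exact recovery is possible when $\sqrt a-\sqrt b>\sqrt2$ and impossible when $\sqrt a-\sqrt b<\sqrt2$ [ABH16, MNS16].

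In this paper we prove that the adiabatic algorithm, with the usual driver and a linear schedule, succeeds in polynomial time whenever $\sqrt a-\sqrt b>\sqrt2$. We also identify its minimum gap up to a constant factor. Classical algorithms reach the same threshold [HWX16a], so no quantum speedup is claimed.

The difficulty is that the evolution crosses a quantum phase transition. If the graph is replaced by its expectation, one obtains the Lipkin–Meshkov–Glick model, whose critical gap is of order $n^{-1/3}$ [BJ83]. The randomness of the graph is a perturbation of operator norm $n^{1-o(1)}$, far larger than this gap. One must rule out even a very weak first-order transition, as well as avoided crossings later in the schedule.

**Related works:** Rigorous polynomial gaps are known for solvable chains [FGGS00], for costs that depend only on the Hamming weight [Rei04, BBA26], and for specially constructed instances [Zhe26]. See [AL18] for a survey. Recent Lee–Yang methods give a gap proportional to an external field for a class of Hamiltonians that includes Ising ferromagnets [RT26, BGLW26]. Our couplings are frustrated and there is no such field, so those results do not apply.

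For random ensembles, the cavity method and simulations predict exponentially small gaps at first-order transitions [JKSZ10]. They also indicate that a continuous transition does not guarantee success [FGH+12, Kny16]; see the review [BFK+13]. We know of no earlier polynomial bound for the algorithm on planted bisection, at any density.

Several ideas in the proof come from elsewhere.

- Section IV localizes near the planted partition by a spectral bound and then expands in the flipped vertices. Ye [Ye20] used this scheme for the classical Gibbs measure of such a cost function. We combine it with IMS localization [Sim83] and the cluster expansion of [PU09].
- Section V uses Gaussian decoupling under a spectral condition, as in [BB19], and coupled Langevin dynamics, as in [FS97].
- Lemma 2 uses Davies' method [Dav87].
- The two-sided rotation and the entropy estimate of Section VII are adapted from proofs of the Mermin–Wagner theorem [Pfi81, FP81].

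**Organization of the paper:** Section II states the results and Section III outlines the argument. Sections IV–VIII prove the deterministic theorem, and Section IX applies it to random instances. Section X lists open questions. The estimates for a single spin are in the Appendix.

## II. Problem setup and main results

We work with functions on $\{\pm1\}^n$. The operator $Z_i$ multiplies by $\sigma_i$, and $X_i$ flips the $i$th coordinate. A vector $\psi$ is *even* if $\psi(\sigma)=\psi(-\sigma)$.

**Definition 1** (Adiabatic algorithm). For a real symmetric $n\times n$ matrix $\hat J$, let
$$H(s)=-(1-s)\sum_iX_i-\frac s2\sum_{i,j}\hat J_{ij}Z_iZ_j,\qquad 0\le s\le1 .$$
The algorithm starts from the uniform superposition, solves $\mathrm i\,\partial_t\psi=H(t/T)\psi$ for $0\le t\le T$, and measures $\sigma$.

The state remains even at all times. Accordingly, the *gap* is the difference between the two lowest eigenvalues on even vectors, counted with multiplicity.

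**Definition 2** (SBM). Let $n$ be even and let $x\in\{\pm1\}^n$ be uniform subject to $\sum_ix_i=0$. Each pair $\{i,j\}$ is independently an edge, with probability $p$ if $x_i=x_j$ and $q$ otherwise. With $A$ the adjacency matrix and $\rho=2|E|/n^2$, put
$$\hat J=\frac{A-\rho\mathbf 1\mathbf 1^T}{n\rho}.\tag{1}$$

The matrix (1) depends only on the graph. Up to scaling and an additive constant, the resulting cost is $2\,\mathrm{cut}(\sigma)+\frac\rho2(\sum_i\sigma_i)^2$, which is minimum bisection with a quadratic penalty.

**Main Problem:** *Does the adiabatic algorithm recover $\pm x$ in polynomial time wherever exact recovery is possible, and what is its minimum gap?*

**Theorem 1.** *Let $p=a\log n/n$ and $q=b\log n/n$, where $a>b>0$ and $\sqrt a-\sqrt b>\sqrt2$. There are $c,C>0$ such that, with probability $1-o(1)$,*
$$cn^{-1/3}\le\min_{0\le s\le1}\operatorname{gap}H(s)\le Cn^{-1/3}.$$
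*If $T/n^3\to\infty$, the algorithm outputs $x$ or $-x$ with probability $1-o(1)$.*

Only three properties of the instance are used.

**Definition 3.** A real symmetric matrix $J$ is *$(\delta,L,\varepsilon)$-planted at* $x\in\{\pm1\}^n$ if
$$\Big\|J-\frac{xx^T}n\Big\|\le\delta,\qquad \max_i\sum_j|J_{ij}|\le L,\qquad \min_i x_i(Jx)_i\ge\varepsilon .$$

**Theorem 2.** *For every $L\ge1$ and $0<\varepsilon\le1$ there are $\delta,c,C,n_0>0$ with the following property. Let $n\ge n_0$, let $J$ be $(\delta,L,\varepsilon)$-planted at $x$, and let $\gamma(g)$ be the gap of*
$$H_g=-\sum_iX_i-\frac g2\sum_{i,j}J_{ij}Z_iZ_j .$$
*Then:*

*(i) $\gamma(g)\ge c(1+g)n^{-1/3}$ for all $g\ge0$;*

*(ii) $\gamma(g)\le Cn^{-1/3}$ for some $g\in[\frac12,2]$;*

*(iii) $\pm x$ are the only maximizers of $\sigma^TJ\sigma$.*

**Corollary 1.** *The conclusions of Theorem 1 hold in each of the following cases, where $c'>0$ is fixed.*

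*(a) The SBM with $p=a\ell/n\le1$, $q=b\ell/n$, fixed $a>b>0$, and $(\sqrt a-\sqrt b)^2\ell\ge(2+c')\log n$.*

*(b) Planted noisy 2-XOR. Each edge of $G(n,\ell/n)$ independently has weight $x_ix_j$ with probability $1-\alpha$ and weight $-x_ix_j$ otherwise, where $\alpha\in(0,\frac12)$ is fixed. The matrix $\ell\hat J$ is the weighted adjacency matrix, and $(\sqrt{1-\alpha}-\sqrt\alpha)^2\ell\ge(1+c')\log n$.*

*(c) The case $\hat J=A/d$ and $x=\mathbf 1$, for a $d$-regular graph whose other $n-1$ eigenvalues have modulus at most $\delta d$. Here $\delta$ is an absolute constant.*

The condition in (b) is again the information-theoretic threshold [ABBS14, HWX16b]. Case (c) includes random $d$-regular graphs for every large fixed $d$ [Fri08].

Conjugating by $\prod_{i:x_i=-1}X_i$, we assume until Section IX that $x=\mathbf 1$, and we write $J=\mathbf 1\mathbf 1^T/n+W$. Constants $c,C$ may change from line to line and depend only on $L$ and $\varepsilon$. We always take $n$ large.

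## III. Sketch of the proof

We treat three ranges of $g$, separated by constants $g_1\le\frac12$ and $g_2\ge2$. The value of $\delta$ is chosen after $g_1$ and $g_2$.

### A. Large $g$

Low-energy states live near $\pm\mathbf 1$, where every flipped spin costs a positive energy. The flipped spins form a dilute gas in imaginary time, and a cluster expansion gives a gap of order $g$.

### B. Small $g$

If the gap were small, the positive and negative parts of the first excited state would be two disjointly supported, almost stationary states. Each defines a measure on paths in imaginary time. For small $g$, the midpoint of a long path forgets its endpoints, so the two measures cannot stay apart.

### C. Across the transition

We decouple the rank-one part of $J$ by one scalar field $\xi(t)$. Given $\xi$, the spins interact only through $W$ and again forget their endpoints. Interpolation shows that $W$ is small on $\ell^3$ and $\ell^6$ as well as on $\ell^2$. This lets us control the action of $\xi$ up to its fourth derivative, and in particular shows that the effective potential has a single well on $[0,g]$.

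Now take one path from each of the two measures. We slowly rotate the pair $(\xi_1,\xi_2)$ by a right angle around the bottom of the well, and then rotate it back. At the midpoint, one path now carries the field of the other.

The quadratic part of the potential is invariant under the rotation. At criticality the field has size $r=n^{-1/3}$. A rotation lasting for time $\tau=n^{1/3}$ then has kinetic cost $nr^2/\tau=1$ and quartic cost $n\tau r^4=1$. So the two measures can be exchanged at bounded cost, which forces a gap of order at least $1/\tau$.

## IV. The gap is at least of order $g$ when $g$ is large

**Proposition 1.** *There is $g_2\ge2$ such that, if $\delta\le\varepsilon_0:=\varepsilon/100$, then $\gamma(g)\ge\varepsilon g/64$ for all $g\ge g_2$. Moreover, Theorem 2(iii) holds.*

Put $\Gamma=1/g$, $\nu=(\mathbf 1-\sigma)/2$, $N=\sum_i\nu_i$ and $h=J\mathbf 1$. Up to an additive constant, $H_g/g=V-\Gamma\sum_iX_i$, where
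$$V=2\nu^TJ(\mathbf 1-\nu)=2h\cdot\nu-2\nu^TW\nu-2N^2/n .$$
These two expressions give
$$V\ge\frac{2N(n-N)}n-2\delta\sqrt{N(n-N)},\qquad V\ge2N\Big(\varepsilon-\delta-\frac Nn\Big).$$
Hence $V>0$ for $0<N\le\varepsilon_0n$, and
$$V\ge\varepsilon_0n/4\quad\text{for }\ \varepsilon_0n/2\le N\le n-\varepsilon_0n/2.\tag{2}$$
Since $V$ is even, Theorem 2(iii) follows.

We first replace the term $2N^2/n$ by a linear one. Let
$$B_\lambda=2h\cdot\nu-2\nu^TW\nu-\lambda N-\Gamma\sum_iX_i .$$

**Lemma 1.** *For small $\Gamma$ there is an analytic function $E(\lambda)$ on the disc $|\lambda|<\varepsilon$ with $|E|\le C\Gamma^2n$. For real $\lambda$, it is a simple eigenvalue of $B_\lambda$ on the full space, and all other eigenvalues are at least $E(\lambda)+\varepsilon/16$.*

We use the following form of the cluster expansion.

**Theorem 3** ([PU09, Theorem 2.1]). *Let $\mu$ be a complex measure on a space of polymers. Let $\mathcal U$ be a symmetric function with values in $\mathbb R\cup\{+\infty\}$, and let $\bar{\mathcal U}$ equal $\mathcal U$ where $\mathcal U$ is finite and $1$ elsewhere. Suppose that $a_0,b_0\ge0$ satisfy $\int e^{a_0+2b_0}d|\mu|<\infty$ and, for all polymers,*
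$$\sum_{j<l}\mathcal U(P_j,P_l)\ge-\sum_jb_0(P_j),\qquad\int|\bar{\mathcal U}(P,\cdot)|\,e^{a_0+b_0}\,d|\mu|\le a_0(P).$$
*Let $k!\,\Phi_k$ be the sum, over connected graphs on $\{1,\dots,k\}$, of $\prod_{\text{edges }jl}(e^{-\mathcal U(P_j,P_l)}-1)$. Then*
$$\sum_{k\ge0}\frac1{k!}\int e^{-\sum_{j<l}\mathcal U(P_j,P_l)}d\mu^k=\exp\sum_{k\ge1}\int\Phi_k\,d\mu^k,\qquad\sum_{k\ge1}\int|\Phi_k|\,d|\mu|^k\le\int e^{a_0+2b_0}d|\mu| .$$

*Proof of Lemma 1.* Expand $\operatorname{Tr}e^{-\beta B_\lambda}$ in powers of $\Gamma$. The result is a polymer partition function. A polymer $(i,I)$ records a maximal arc $I$ of the time circle $\mathbb R/\beta\mathbb Z$ on which $\nu_i=1$.

A proper arc has weight $\Gamma^2e^{-(2h_i-2W_{ii}-\lambda)|I|}$, with respect to Lebesgue measure on its starting point and length. The whole circle has the same weight without the factor $\Gamma^2$. For $i\ne j$ the interaction is $-4W_{ij}|I\cap I'|$. On a common site it is $+\infty$ if the arcs meet and $0$ otherwise.

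Since $\sum_{i\ne j}W_{ij}\nu_i\nu_j\le2\delta N$, we may take $b_0=4\delta|I|$. Take $a_0=\frac\varepsilon8(1+|I|)$. Even after we multiply the weights by $e^{\varepsilon|I|/8}$, the density of $e^{a_0+2b_0}|\mu|$ is at most $2\Gamma^2e^{-\varepsilon|I|/2}$ on proper arcs. Each full circle has mass at most $2e^{-\varepsilon\beta/2}$.

As $\sum_j|W_{ij}|\le L+1$, the last integral in the hypothesis is at most $C(\Gamma^2+e^{-\varepsilon\beta/2})(1+|I|)$. This is below $a_0$ for small $\Gamma$ and large $\beta$. Therefore
$$\sum_k\int|\Phi_k|\,e^{\frac\varepsilon8\sum_j|I_j|}\,d|\mu|^k\le Cn(\Gamma^2\beta+e^{-\varepsilon\beta/2}).\tag{3}$$

By (3), clusters of total length at least $\beta/2$ contribute $O(n\beta e^{-\varepsilon\beta/16})$. Every other cluster covers an arc and lifts to the line. These clusters contribute $-\beta E_\beta(\lambda)$, where $-E_\beta$ is the sum over clusters on the line with left endpoint $0$ and total length below $\beta/2$.

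Applying (3) on a circle of length $\beta'>\beta$ gives $|E_{\beta'}-E_\beta|\le Cne^{-\varepsilon\beta/16}$. So $E_\beta$ converges uniformly to an analytic function $E$ with $|E|\le C\Gamma^2n$, and
$$\operatorname{Tr}e^{-\beta(B_\lambda-E(\lambda))}=1+O(n\beta e^{-\varepsilon\beta/16}).$$
Letting $\beta\to\infty$ with $n$ fixed proves the lemma. ∎

*Proof of Proposition 1.* By Cauchy's estimates, $|E'|,|E''|\le C\Gamma^2n$ on $[-\varepsilon/2,\varepsilon/2]$. Hence the equation $\lambda_0=-4E'(\lambda_0)/n$ has a solution $\lambda_0=O(\Gamma^2)$. Put
$$\bar N=-E'(\lambda_0),\qquad Y=N-\bar N,\qquad B=B_{\lambda_0}-E(\lambda_0),$$
and let $\psi_B$ be the ground state of $B$. Then
$$H':=B-2Y^2/n=V-\Gamma\sum_iX_i-E_*,\qquad E_*=E(\lambda_0)+2\bar N^2/n=O(\Gamma^2n).$$
Taylor's formula for $E$ gives
$$B\ge\lambda Y-C\Gamma^2n\lambda^2\qquad(|\lambda|\le\varepsilon/4).\tag{4}$$

Let $D$ be the sum of a diagonal operator and $-\Gamma\sum_iX_i$. Suppose that functions $\chi_k(N)$ satisfy $\sum_k\chi_k^2=1$ and $\sum_k(\chi_k(N+1)-\chi_k(N))^2\le\zeta$. Expanding the off-diagonal terms gives the IMS inequality
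$$\langle\psi,D\psi\rangle\ge\sum_k\langle\chi_k\psi,D\chi_k\psi\rangle-\tfrac12\Gamma n\zeta\|\psi\|^2.\tag{5}$$

First suppose that $\psi$ is supported on $N\le\varepsilon_0n$. Put $y_0=\Gamma^{1/4}\sqrt n$. Let $\chi_k=\cos(\frac\pi2(Y/y_0-k))$ when $|Y-ky_0|\le y_0$, and $\chi_k=0$ otherwise. The error in (5) is at most $C\sqrt\Gamma\|\psi\|^2$.

On a nonzero piece $\chi_k\psi$, use (4) with $\lambda=10ky_0/n$, which has modulus at most $20\varepsilon_0$. On this piece $ky_0Y\ge(Y^2-y_0^2)/2$ and $k^2y_0^2\le2Y^2+2y_0^2$. So the right side of (4) is at least $4Y^2/n-6\sqrt\Gamma$. Summing over $k$ and rearranging, we obtain
$$\langle\psi,H'\psi\rangle\ge\tfrac12\langle\psi,B\psi\rangle-C\sqrt\Gamma\|\psi\|^2.\tag{6}$$

Now let $\psi$ be even. Apply (5) with three $O(1/n)$-Lipschitz functions. The first, $\chi_1$, is supported on $N\le\varepsilon_0n$. The third is $\chi_3(N)=\chi_1(n-N)$, and $\chi_2$ is supported in the range (2).

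The middle piece has energy at least $(\varepsilon_0n/4-\Gamma n-C\Gamma^2n)\|\chi_2\psi\|^2\ge\|\chi_2\psi\|^2$. The two outer pieces have equal energies and equal norms. If $\chi_1\psi\perp\psi_B$, then (6) and Lemma 1 give
$$\langle\psi,H'\psi\rangle\ge\Big(\frac\varepsilon{32}-C\sqrt\Gamma\Big)\|\psi\|^2\ge\frac\varepsilon{64}\|\psi\|^2 .$$
We imposed only one linear constraint, so the second even eigenvalue of $H'$ is at least $\varepsilon/64$. The lowest eigenvalue is at most $\langle\psi_B,H'\psi_B\rangle\le0$, and its eigenvector is even by the Perron–Frobenius theorem. ∎

## V. Spins coupled by a matrix of small norm decorrelate in imaginary time

From now on we set
$$\beta=8\lceil n^{1/3}\rceil,\qquad t_0=\beta/2 .$$
We discretize time with a step $\Delta$, where $1/\Delta$ is an integer. No constant depends on $\Delta$.

Let $\mathbb T=\{0,\Delta,\dots,\beta-\Delta\}$, with circle distance $d(\cdot,\cdot)$. Integrals over time mean $\Delta\sum_{t\in\mathbb T}$. A *path* is a sequence $\sigma(0),\sigma(\Delta),\dots,\sigma(\beta)$ in $\{\pm1\}^n$. We write
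$$m(t)=\frac1n\sum_i\sigma_i(t),\qquad \mathsf p(\sigma)=\prod_{t\in\mathbb T}\langle\sigma(t)|e^{\Delta\sum_iX_i}|\sigma(t+\Delta)\rangle .$$
A boundary condition $\mathsf b$ either fixes $\sigma(0)$ and $\sigma(\beta)$, or is periodic, meaning that we sum over $\sigma(0)=\sigma(\beta)$.

Given a matrix $K$ and a field $\xi:\mathbb T\to\mathbb R$, define the *bath measure* on paths that obey $\mathsf b$ by the weight
$$\mathsf p(\sigma)\exp\int\Big(\tfrac12\sigma(t)^TK\sigma(t)+n\xi(t)m(t)\Big)dt .$$
Let $\mathcal Z_{\mathsf b}(\xi)$ be its total weight and $G_{\mathsf b}[\xi](t)$ the mean of $m(t)$. Let $u_{\mathsf b}[\xi](t)$ be the same mean for $n=1$ and $K=0$. We drop the subscript in the periodic case.

With $c_1$ from Lemma 7 in the Appendix, put $c_0=c_1/4$ and
$$h^\sharp(t)=\int e^{-c_0d(t,s)}|h(s)|\,ds .$$

**Proposition 2.** *There are absolute constants $\kappa_0,C>0$ such that the following holds. Let $K$ be symmetric and positive semidefinite, with $\|K\|_{\ell^p\to\ell^p}\le\kappa\le\kappa_0$ for $p=2,3,6$.*

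*(i) Suppose that $\xi=\xi'$ on an interval $I\subset(0,\beta)$. For any $\mathsf b,\mathsf b'$,*
$$|G_{\mathsf b}[\xi](t)-G_{\mathsf b'}[\xi'](t)|\le Ce^{-c_0d(t,I^c)} .$$
*The two laws of $\sigma(t)$ are within $Cne^{-c_0d(t,I^c)}$ in total variation.*

*(ii) For $k=1,2,3$ and every $\xi$,*
$$|D^k(G-u)[\xi](h_1,\dots,h_k)(t)|\le C\kappa\prod_jh_j^\sharp(t).$$

*Proof.* We use the normalized norms $\|v\|_p=(\frac1n\sum_i|v_i|^p)^{1/p}$.

Let $\phi(t)$, $t\in\mathbb T$, be independent $\mathcal N(0,K/\Delta)$ vectors. Then $\exp(\frac12\int\sigma^TK\sigma)=\mathbb E\exp\int\phi\cdot\sigma$. So the bath measure is a marginal of a joint law of $(\sigma,\phi)$. Given $\phi$, the $n$ spins are independent and feel the fields $\phi_i+\xi$.

The marginal law of $\phi$ is invariant for the Langevin diffusion
$$\phi^v=O^v+K\int_0^ve^{-(v-v')}U^{v'}dv',\qquad U_i^v=u_{\mathsf b_i}[\phi_i^v+\xi],\qquad v\ge0.\tag{7}$$
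Here $O^v$ is the stationary Ornstein–Uhlenbeck process $dO=-O\,dv+\sqrt{2K/\Delta}\,d\mathcal W$, with $\mathcal W$ a standard Brownian motion. On the range of $K$, equation (7) is a nondegenerate Ornstein–Uhlenbeck equation with an extra bounded smooth drift. Hence $\phi^v$ converges in law to the invariant marginal. In particular,
$$G_{\mathsf b}[\xi]=\lim_{v\to\infty}\mathbb E\,\frac1n\sum_iU_i^v .$$
We use the same $O$ for all fields and boundary conditions.

**Proof of (i):** By the triangle inequality we may take $\mathsf b'$ periodic. Let $\mathsf e(t)=\sup_v\|U^v(t)-U'^v(t)\|_2\le2$. By (7), $\|\phi^v(s)-\phi'^v(s)\|_2\le\kappa\,\mathsf e(s)$.

First change $(\mathsf b,\xi)$ to $(\mathsf b',\xi')$, and then change $\phi$ to $\phi'$. Parts (i) and (ii) of Lemma 7 give
$$\mathsf e(t)\le Ce^{-c_1d(t,I^c)}+C\kappa\int e^{-c_1d(t,s)}\mathsf e(s)\,ds .$$
Multiply by $e^{c_0d(t,I^c)}$ and take the maximum over $t$. For small $\kappa_0$ the last term is absorbed, so $\mathsf e(t)\le Ce^{-c_0d(t,I^c)}$.

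Product laws on $\{\pm1\}^n$ with means $U(t)$ and $U'(t)$ are within $n\,\mathsf e(t)$ in total variation. Both claims follow on letting $v\to\infty$.

**Proof of (ii):** Assume that no $h_j$ vanishes identically. For a nonempty $F\subseteq\{1,\dots,k\}$, let $\partial_F$ denote differentiation with respect to $\xi$ in the directions $h_j$, $j\in F$. Put $h_F^\sharp=\prod_{j\in F}h_j^\sharp$. Since $h_F^\sharp(s)\le e^{3c_0d(s,t)}h_F^\sharp(t)$, we have
$$\int e^{-c_1d(t,s)}h_F^\sharp(s)\,ds\le Ch_F^\sharp(t).$$

The chain rule gives a sum over the partitions $\pi$ of $F$:
$$\partial_FU_i^v=\sum_\pi D^{|\pi|}u[\phi_i^v+\xi]\big(\partial_B\phi_i^v+\partial_B\xi:B\in\pi\big).\tag{8}$$
Here $\partial_B\xi=h_j$ if $B=\{j\}$, and $\partial_B\xi=0$ if $|B|>1$. For a finite $v_0$, define the finite quantities
$$\mu_F=\sup_{v\le v_0,\ t}\ \|\partial_FU^v(t)\|_{6/|F|}\big/h_F^\sharp(t).$$
By (7), $\|\partial_B\phi^v(s)\|_{6/|B|}\le\kappa\mu_Bh_B^\sharp(s)$. Apply Lemma 7(ii) and the inequalities of Minkowski and Hölder to (8). This gives
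$$\mu_F\le C\sum_\pi\prod_{B\in\pi}\big(\mathbb 1_{|B|=1}+C\kappa\mu_B\big).$$
On the right, $\mu_F$ appears only for $\pi=\{F\}$, and there it carries a factor $\kappa$. Induction on $|F|$ yields $\mu_F\le C$, independently of $v_0$ and $O$.

Take $F=\{1,\dots,k\}$ and expand (8) by multilinearity. Every term containing a derivative of $\phi$ carries a factor $\kappa$. Thus
$$\frac1n\sum_i\partial_FU_i^v(t)=\frac1n\sum_iD^ku[\phi_i^v+\xi](h_1,\dots,h_k)(t)+O(\kappa h_F^\sharp(t)).$$
By (7), $\|\phi^v(s)-O^v(s)\|_2\le\kappa$. So Lemma 7(ii), at order $k+1$, lets us replace $\phi_i^v$ by $O_i^v$ with the same error. The variables $O_i^v(s)$, $s\in\mathbb T$, are independent with variance $K_{ii}/\Delta\le\kappa/\Delta$. After taking expectations, Lemma 7(iii) removes them, again with the same error.

We have proved (ii) with $\mathbb E\frac1n\sum_iU_i^v$ in place of $G$, uniformly in $v$ and $\xi$. The bound therefore holds for mixed finite differences, which pass to the limit $v\to\infty$. Since $G$ is smooth, (ii) follows. ∎

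## VI. The gap is at least of order $n^{-1/3}$ when $g$ is small

**Proposition 3.** *If $g\le g_1:=\min(\frac12,\kappa_0/(L+1))$, then $\gamma(g)\ge1/(3\beta)$.*

We begin with a construction that is used for all $g\le g_2$. Let $H$ be $H_g$ minus its lowest eigenvalue. Its ground state $\psi_0$ is positive and even.

Call a nonnegative even unit vector $\psi$ *admissible* if $\langle\psi,H\psi\rangle\le1/(2\beta)$. For such a vector, let $\mathbb P_\psi$ be the probability measure on paths with weight
$$\psi(\sigma(0))\,\psi(\sigma(\beta))\,\mathsf p(\sigma)\exp\int\frac g2\sigma(t)^TJ\sigma(t)\,dt .$$

**Lemma 2.** *Let $\Delta$ be small enough, depending on $n$. For all $g\le g_2$ and all admissible $\psi$:*

*(i) $\mathbb E_\psi(m(t)-m(s))^4\le C(1+|t-s|)^2/n^2$;*

*(ii) $\mathbb P_\psi(\sigma(t_0)\notin\operatorname{supp}\psi)\le\beta\langle\psi,H\psi\rangle+1/n$;*

*(iii) under $\mathbb P_{\psi_0}$, the law of $\sigma(t_0)$ is within $1/n$ of $\psi_0^2$ in total variation.*

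*Proof.* The Lie–Trotter formula converges uniformly over $g\le g_2$, unit vectors and times in $[0,\beta]$. So it suffices to consider the limit $\Delta\to0$. The normalizing constant is then $\langle\psi,e^{-\beta H}\psi\rangle$, which is at least $\frac12$ by Jensen's inequality.

The law of $\sigma(t_0)$ is proportional to $(e^{-\beta H/2}\psi)^2$. This gives (iii). It also gives (ii), because $\|(1-e^{-\beta H/2})\psi\|^2\le\frac\beta2\langle\psi,H\psi\rangle$.

For (i), let $M=\sum_iZ_i$. The symmetric part of $e^{\lambda M}He^{-\lambda M}$ is $H-(\cosh2\lambda-1)\sum_iX_i$, which is at least $-n(\cosh2\lambda-1)$. Hence
$$\mathbb E_\psi e^{\lambda n(m(s)-m(t))}\le2\big\|e^{\lambda M}e^{-|t-s|H}e^{-\lambda M}\big\|\le2e^{|t-s|n(\cosh2\lambda-1)}\qquad(s\le t).$$
Take $\lambda=\pm(n(1+|t-s|))^{-1/2}$. ∎

Write $\gamma=\gamma(g)$. In proving lower bounds we may assume $\beta\gamma\le\frac12$. A real even eigenvector of $H$ with eigenvalue $\gamma$ is orthogonal to $\psi_0$. It therefore has the form $\psi_+-\psi_-$, with nonzero, nonnegative, even, disjointly supported parts.

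The off-diagonal entries of $H$ are nonpositive, so
$$\langle\psi_\pm,H\psi_\pm\rangle=\gamma\|\psi_\pm\|^2+\langle\psi_+,H\psi_-\rangle\le\gamma\|\psi_\pm\|^2 .$$
The normalized parts are thus admissible. Let $\mathbb P_1,\mathbb P_2$ be their path measures and put $\mathcal A=\operatorname{supp}\psi_+$. By Lemma 2(ii),
$$\mathbb P_1(\sigma(t_0)\notin\mathcal A)\le\beta\gamma+1/n,\qquad\mathbb P_2(\sigma(t_0)\in\mathcal A)\le\beta\gamma+1/n.\tag{9}$$

*Proof of Proposition 3.* The matrix $K=g(J+\delta\,\mathrm{Id})$ is positive semidefinite and has norm at most $g(L+1)$ on every $\ell^p$. Given their endpoints, $\mathbb P_1$ and $\mathbb P_2$ are bath measures with this $K$ and $\xi=0$. By Proposition 2(i), their laws of $\sigma(t_0)$ are within $o(1)$. Together with (9), this gives $2\beta\gamma\ge1-o(1)$. ∎

## VII. The gap is at least of order $n^{-1/3}$ across the phase transition

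**Proposition 4.** *If $\delta$ is small enough, then $\gamma(g)\ge c/\beta$ for all $g\in[g_1,g_2]$.*

Propositions 1, 3 and 4 together prove Theorem 2(i).

In this section and the next, $K=g(W+\delta\,\mathrm{Id})$. This matrix is positive semidefinite. It has norm at most $2g\delta$ on $\ell^2$ and at most $g(L+2)$ on $\ell^\infty$. By the Riesz–Thorin theorem, Proposition 2 applies with
$$\kappa=g_2(2\delta)^{1/3}(L+2)^{2/3},$$
which is as small as we wish.

### A. The collective field and its potential

Enlarge $\mathbb P_\psi$ by setting $\xi=gm+\zeta$, where the $\zeta(t)$ are i.i.d. $\mathcal N(0,g/(n\Delta))$ and independent of the path. Let $\mathsf b=(\sigma(0),\sigma(\beta))$. In the joint density, the Gaussian factor cancels the term $\frac{gn}2\int m^2$. This has two consequences:

- Given $(\mathsf b,\xi)$, the path has the bath law.
- Given $\mathsf b$, the density of $\xi$ is proportional to $\exp(-\frac n{2g}\int\xi^2)\,\mathcal Z_{\mathsf b}(\xi)$.

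For a deterministic field $\xi$, define the smoothed periodic action
$$S(\xi)=\frac1{2g}\int\xi^2-\frac1n\mathbb E\log\mathcal Z(\xi+\zeta).$$
Its gradient is $\xi/g-\tilde G[\xi]$, where $\tilde G[\xi]=\mathbb E\,G[\xi+\zeta]$. The map $\tilde G$ is odd and commutes with translations of $\mathbb T$. By Proposition 2(ii) and Lemma 7, for $k=1,2,3$,
$$|D^k(\tilde G-u)(h_1,\dots,h_k)|\le C\Big(\kappa+\frac1n\Big)\prod_jh_j^\sharp,\qquad|D^k\tilde G(h_1,\dots,h_k)|\le C\prod_jh_j^\sharp.\tag{10}$$

For a constant field $y$, put $f(y)=y/g-\tilde G[y]$. Since $f(0)=0$ and $f(g)>0$, we may define $y_*$ as the largest zero of $f$ in $[0,g]$.

**Lemma 3.** *For small $\delta$ and $\Delta$, there is $c_2\in(0,1)$ such that:*

*(a) if $y_*<y\le g$, then $f(y)\ge cy^2(y-y_*)$ and $|f'(y)|\le Cf(y)/(y-y_*)$;*

*(b) if $y_*>0$ and $0\le y\le c_2y_*$, then $f(y)\le0$ and $f'(y)\le-cy_*^2$;*

*(c) if $y_*>0$ and $c_2y_*\le y\le y_*$, then $f(y)\le-cy_*^2(y_*-y)$ and $|f'(y)|\le Cy_*^2$.*

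*Proof.* As $\Delta\to0$, the partition function of one spin in a constant field $y$ tends to $2\cosh(\beta\sqrt{1+y^2})$, locally uniformly in complex $y$. So for large $\beta$ and small $\Delta$, the function $u[y]$ is arbitrarily close to $y/\sqrt{1+y^2}$ in $C^3[0,g_2]$. For small $\delta$, the same holds for $\tilde G[y]$ by (10).

Both functions are odd, so their second derivatives agree at $0$. The second derivative of $y/\sqrt{1+y^2}$ is $-3y(1+y^2)^{-5/2}$. Therefore $cy\le f''(y)\le Cy$ on $[0,g_2]$. Integrating, and using $(f(y)/y)'=y^{-2}\int_0^yzf''(z)\,dz$, we obtain
$$f'(y)-f'(0)\asymp y^2,\qquad(f(y)/y)'\asymp y .$$

If $y_*>0$, it follows that $f(y)\asymp y(y^2-y_*^2)$ and $-f'(0)\asymp y_*^2$. This gives (a)–(c). If $y_*=0$, then $f'(0)\ge0$ and $f(y)/y\ge f'(0)+cy^2$. This gives (a). ∎

We now fix the scales
$$\omega=\max(y_*,n^{-1/3}),\qquad\tau=(n/\omega^2)^{1/5},\qquad r=\sqrt{\tau/n}.$$
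They satisfy
$$cn^{1/5}\le\tau\le n^{1/3},\qquad nr^2=\tau,\qquad\tau^2\omega^2=\omega/r\ge1 .$$
If $\omega=n^{-1/3}$, then $r=\omega$.

Let $I=[t_0-2\tau,t_0+2\tau]$ and $w(t)=e^{-|t-t_0|/\tau}$. Fix a smooth function $\varrho_0$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put $\varrho(t)=\varrho_0((t-t_0)/\tau)$.

Call $\eta$ *$R$-tame* if $\int w|\eta|^4\le\tau(Rr)^4$. For $t\in I$ we have $e^{-c_0d(t,s)/2}\le Cw(s)$. So the inequalities of Hölder and Jensen show that an $R$-tame $\eta$ satisfies
$$\int w|\eta|^j+\int_I(\eta^\sharp)^j\le C_R\,\tau r^j\qquad(1\le j\le4).\tag{11}$$

### B. The cost of moving the field

At a constant field $y$, the derivative $D\tilde G[y]$ is convolution with a kernel $k_y$. This kernel is even, because the Hessian of $S$ is symmetric. By (10), $|k_y(s)|\le Ce^{-c_0d(s,0)}$. Put
$$\mathcal Q_y(\eta)=\frac1g\int\eta^2-\iint k_y(t-s)\eta(t)\eta(s)\,dt\,ds .$$

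**Lemma 4.** *Let $|y|\le g$, and let $\eta,\eta'$ be $R$-tame and equal outside $I$. Then*
$$n\big(S(y+\eta')-S(y+\eta)\big)=nf(y)\int(\eta'-\eta)+\frac n2\big(\mathcal Q_y(\eta')-\mathcal Q_y(\eta)\big)+O_R\Big(1+\frac{|y|}\omega\Big).\tag{12}$$
*In particular, if $\eta'=\eta+\lambda r\varrho$, the left side equals*
$$\tau^2\Big[\frac{\lambda\varrho_1f(y)}r+f'(y)\Big(\lambda z+\frac{\lambda^2\varrho_2}2\Big)\Big]+O_{R,\lambda}\Big(1+\frac{|y|}\omega\Big),\tag{13}$$
*where $\varrho_j=\tau^{-1}\int\varrho^j\in[1,5]$, and $z=(\tau r)^{-1}\int\eta\varrho$ is bounded in terms of the tameness constant of $\eta$ alone.*

*Proof.* By oddness, $D^2\tilde G[0]=0$. Taylor's formula and (10) then give
$$|\tilde G[y+\eta]-\tilde G[y]-k_y*\eta|\le C(|y|+\eta^\sharp)(\eta^\sharp)^2 .$$
Integrate the gradient of $S$ along the segment from $\eta$ to $\eta'$, which consists of $R$-tame functions. By (11), the error is at most $C_Rn\tau r^3(|y|+r)=C_R(|y|+r)/\omega$. This proves (12).

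For (13), put $h=\lambda r\varrho$, so that
$$\tfrac12\big(\mathcal Q_y(\eta+h)-\mathcal Q_y(\eta)\big)=\int(\eta+h/2)(h/g-k_y*h).$$
We have $f'(y)=1/g-\int k_y$, and $k_y$ is even. A second-order Taylor expansion of $h$ therefore gives
$$|h/g-k_y*h-f'(y)h|\le C|\lambda|r\tau^{-2}w .$$
By (11), the resulting error is $O_{R,\lambda}(nr^2/\tau)=O_{R,\lambda}(1)$. ∎

The next lemma applies to one path, or to two independent paths with possibly different admissible vectors. For two paths, fields take values in $\mathbb R^2$ and $S$ is summed over the two coordinates.

**Lemma 5.** *Let $(\mathcal T\xi)(t)=\mathsf O(t)\xi(t)+h(t)$ be a deterministic map, where $\mathsf O(t)$ is orthogonal, $h$ is bounded by a constant, and $\mathcal T$ is the identity outside $I$. Let $\mathcal E$ be an event determined by the spin paths. Let $\mathbb P$ denote the original law, and let $\mathbb Q$ be the law of $(\mathsf b,\mathcal T\xi)$ given $\mathcal E$. Then, as laws of the pair $(\mathsf b,\xi)$,*
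$$0\le\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)\le\log\frac1{\mathbb P(\mathcal E)}+n\,\mathbb E\big[S(\mathcal T(gm))-S(gm)\,\big|\,\mathcal E\big]+o(1).$$

*Proof.* Let $\mathsf q$ be the density of $(\mathsf b,\xi)$. Its density given $\mathcal E$ is at most $\mathsf q/\mathbb P(\mathcal E)$, and $\mathcal T$ preserves volume. Hence
$$\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)\le\log\frac1{\mathbb P(\mathcal E)}+\mathbb E\Big[\log\frac{\mathsf q(\mathsf b,\xi)}{\mathsf q(\mathsf b,\mathcal T\xi)}\,\Big|\,\mathcal E\Big].$$
Now $\mathcal T\xi=\mathcal T(gm)+\mathsf O\zeta$. The noise $\mathsf O\zeta$ has the law of $\zeta$ and is independent of the paths. Averaging over the noise gives the claimed expression, with $\mathcal Z_{\mathsf b}$ in place of $\mathcal Z$ in the definition of $S$.

The interval $I$ is at distance at least $2n^{1/3}$ from the endpoints. By Proposition 2(i), the gradients of the two actions differ on $I$ by at most $Ce^{-2c_0n^{1/3}}$. Since $\mathcal T(gm)-gm$ is bounded and supported in $I$, the replacement changes the expression by $o(1)$. ∎

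We will combine this with the standard inequality, valid for every event $\mathcal B$,
$$\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)\ge\mathbb Q(\mathcal B)\log\frac1{\mathbb P(\mathcal B)}-\log2.\tag{14}$$

### C. Every admissible state sits at the bottom of the well

**Lemma 6.** *There are constants $R_*,\Lambda\ge1$ such that, for every admissible $\psi$, the event*
$$\mathcal E_*=\{gm-y_*\text{ is }R_*\text{-tame and }|gm(t_0)-y_*|\le\Lambda r\}$$
*has $\mathbb P_\psi$-probability at least $1/3$.*

*Proof.* Put $y=gm(t_0)$ and $\eta=gm-y$. By Lemma 2(i),
$$\mathbb E\int w\eta^4\le C\tau^3/n^2=C\tau r^4 .$$
Fix $R$ so that $\eta$ is $R$-tame with probability at least $9/10$. Then $|z|\le C$ in (13).

We consider three ranges of $y$. In each case, let $\mathcal E$ be the event that $\eta$ is $R$-tame and $y$ lies in the range. We choose a constant $\lambda$ so that (13) is at most $C-c\Lambda$ on $\mathcal E$, where $c$ and $C$ do not depend on the large constant $\Lambda$.

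**Case 1: $y>y_*+\Lambda r$.** Here $y\ge\omega$, so $\tau^2y^2\ge y/\omega\ge1$. Take $\lambda=-1$. By Lemma 3(a), the bracket in (13) is at most $-(1-C/\Lambda)f(y)/r\le-c\Lambda y^2$. So (13) is at most $(C-c\Lambda)y/\omega\le C-c\Lambda$.

In the other two cases $0\le y<y_*-\Lambda r$. Then $y_*>r$, which forces $\omega=y_*$ and $\tau^2\omega^2=\omega/r\ge\Lambda$.

**Case 2: in addition, $y\le c_2y_*$.** Take a constant $\lambda>0$ so large that $\lambda z+\lambda^2\varrho_2/2\ge1$. By Lemma 3(b), the expression (13) is at most $-c\tau^2\omega^2+C\le C-c\Lambda$.

**Case 3: in addition, $y>c_2y_*$.** Take $\lambda=1$. By Lemma 3(c), the expression (13) is at most $\tau^2\omega^2(C-c\Lambda)+C\le C-c\Lambda$.

Lemma 5, applied to the shift by $\lambda r\varrho$, now gives $\mathbb P(\mathcal E)\le e^{C-c\Lambda+o(1)}$ in each case. Choose $\Lambda$ so that this is at most $1/100$.

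Since $\psi$ is even, $\mathbb P(y\ge0)\ge1/2$. Thus, with probability at least $\frac12-\frac1{10}-\frac3{100}>\frac13$, the function $\eta$ is $R$-tame and $|y-y_*|\le\Lambda r$. On this event, $gm-y_*$ is $(R+C\Lambda)$-tame. ∎

### D. Exchanging two paths: Proof of Proposition 4

Let $\mathbb P=\mathbb P_1\otimes\mathbb P_2$, with the measures of (9). Let $\mathcal E$ be the event that both paths satisfy $\mathcal E_*$. By Lemma 6, $\mathbb P(\mathcal E)\ge1/9$.

Put $\vartheta(t)=\frac\pi2\varrho(t)$. Let $\mathcal T_\pm$ rotate $(\xi_1(t),\xi_2(t))$ about $(y_*,y_*)$ by the angle $\pm\vartheta(t)$. Orient the rotation so that, for $|t-t_0|\le\tau$,
$$(\mathcal T_+\xi)_1(t)=\xi_2(t),\qquad(\mathcal T_-\xi)_2(t)=\xi_1(t).\tag{15}$$

Write $\eta=(gm_1-y_*,\,gm_2-y_*)$. Rotations preserve $|\eta(t)|$, so on $\mathcal E$ all the coordinates are tame before and after the rotation. Apply (12) with $y=y_*$. The linear term vanishes and the error is $O(1)$.

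The average of the planar rotations by $\pm\alpha$ is $\cos\alpha$ times the identity. So the quadratic term of (12), summed over the two coordinates and averaged over the two signs, is
$$\frac n2\iint k_{y_*}(t-s)\big(1-\cos(\vartheta(t)-\vartheta(s))\big)\,\eta(t)\cdot\eta(s)\,dt\,ds .$$
The middle factor is at most $Cd(t,s)^2/\tau^2$, and it vanishes unless $t\in I$ or $s\in I$. Using $2|\eta(t)||\eta(s)|\le|\eta(t)|^2+|\eta(s)|^2$ and (11), we bound the modulus of the whole expression by
$$\frac{Cn}{\tau^2}\int w|\eta|^2\le\frac{Cnr^2}\tau=C .$$
By Lemma 5, the corresponding laws satisfy
$$\mathrm{KL}(\mathbb Q_+\|\,\mathbb P)+\mathrm{KL}(\mathbb Q_-\|\,\mathbb P)\le C.\tag{16}$$

It remains to read the event $\{\sigma(t_0)\in\mathcal A\}$ from the field. For a scalar field $\xi$, let $\pi(\xi)$ be the probability of this event under the periodic bath measure with field $\xi\,\mathbb 1_{|t-t_0|\le\tau}$. By Proposition 2(i), its conditional probability given $(\mathsf b,\xi)$ is $\pi(\xi)+o(1)$, uniformly in $(\mathsf b,\xi)$.

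By (9) and Markov's inequality, the event
$$\mathcal B=\{\pi(\xi_1)\le\tfrac12\}\cup\{\pi(\xi_2)\ge\tfrac12\}$$
has $\mathbb P(\mathcal B)\le4\beta\gamma+o(1)$. By (15), $\mathcal T_+$ maps the complement of $\mathcal B$ into $\mathcal B$. Hence $\mathbb Q_+(\mathcal B)\ge1-9\,\mathbb P(\mathcal B)$.

Now (14) and (16) give
$$\big(1-9\,\mathbb P(\mathcal B)\big)\log\frac1{\mathbb P(\mathcal B)}\le C .$$
So $\mathbb P(\mathcal B)\ge c$, and therefore $\beta\gamma\ge c$. ∎

## VIII. The gap is $O(n^{-1/3})$ at the critical coupling

We prove Theorem 2(ii). Fix $\Delta$ small enough for Lemmas 2 and 3 at all $g\in[\frac12,2]$. The number $f'(0)$ is continuous in $g$. By the proof of Lemma 3, we may assume that it is within $1/10$ of $1/g-1$. So $f'(0)=0$ for some $g\in[\frac12,2]$. At this value of $g$ we have $y_*=0$ and $\omega=r=n^{-1/3}$.

Work under $\mathbb P=\mathbb P_{\psi_0}$, and put
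$$y=gm(t_0),\qquad\bar\xi=\int_{[t_0,t_0+1)}\xi .$$
By Lemma 2(i), $\mathbb E(\bar\xi-y)^2\le C/n$. Hence $|\bar\xi-y|\le r$ with probability $1-o(1)$.

Condition on $\mathcal E_*$ and shift the field by $10\Lambda r\varrho$. Apply (13) with center $0$, where $f(0)=f'(0)=0$. It shows that the cost is $O(1)$, so Lemma 5 gives $\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)\le C$.

Moreover, $\mathbb Q(\bar\xi\ge8\Lambda r)=1-o(1)$. By (14), $\mathbb P(\bar\xi\ge8\Lambda r)\ge c$, and therefore $\mathbb P(|y|\ge7\Lambda r)\ge c/2$. On the other hand, $\mathbb P(|y|\le\Lambda r)\ge1/3$ by Lemma 6.

Let $F(\sigma)=|\sum_i\sigma_i|$. By Lemma 2(iii), the variance of $F$ under $\psi_0^2$ is at least $cn^2r^2=cn^{4/3}$. The vector $(F-\mathbb EF)\psi_0$ is even and orthogonal to $\psi_0$. Writing $\sigma^i$ for $\sigma$ with the $i$th coordinate flipped, its energy is
$$\frac12\sum_{\sigma,i}\psi_0(\sigma)\psi_0(\sigma^i)\big(F(\sigma)-F(\sigma^i)\big)^2\le2n .$$
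The variational principle gives $\gamma(g)\le Cn^{-1/3}$. This completes the proof of Theorem 2. ∎

## IX. Exact recovery in polynomial time

We prove Corollary 1. Theorem 1 is case (a) with $\ell=\log n$.

Suppose first that $\hat J=\theta J$, where $\theta\in(0,1]$ is a constant and $J$ satisfies the hypotheses of Theorem 2. For $s<1$ we have
$$H(s)=(1-s)H_g,\qquad g=\frac{\theta s}{1-s},\qquad(1-s)(1+g)\ge\theta .$$
So the minimum gap is $\Theta(n^{-1/3})$, the point $s=1$ following by continuity. By Theorem 2(iii), the even ground state of $H(1)$ is $(|x\rangle+|{-x}\rangle)/\sqrt2$.

We use the adiabatic theorem of [JRS07, Theorem 3]. For a linear path with a simple ground state and gap at least $\gamma$, it bounds the final amplitude outside the ground state by
$$\frac1T\Big(\frac{2\|\dot H\|}{\gamma^2}+\frac{7\|\dot H\|^2}{\gamma^3}\Big).$$
Apply it on the even subspace. Since $\|\dot H\|=O(n)$, the bound is $O(n^3/T)$.

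It remains to check Definition 3 with fixed $L,\varepsilon$ and with $\delta=o(1)$. We use [LR15, Theorem 5.2]: if the edges of a graph are independent with probabilities $O(\ell/n)$, and $\ell\ge c\log n$, then $\|A-\mathbb EA\|=O(\sqrt\ell)$ with probability $1-o(1)$. A Chernoff bound also shows that all degrees are $O(\ell)$ with probability $1-o(1)$.

**Case (a).** We have $\mathbb EA=\frac{p+q}2\mathbf 1\mathbf 1^T+\frac{p-q}2xx^T-p\,\mathrm{Id}$. It follows that $n\rho=\frac{a+b}2\ell+O(\sqrt\ell)$ and
$$\Big\|\hat J-\theta\frac{xx^T}n\Big\|=O(\ell^{-1/2}),\qquad\theta=\frac{a-b}{a+b}.$$
The degree bound gives the second condition of Definition 3.

Since $x$ is balanced, $n\rho\,x_i(\hat Jx)_i=D_i$, where $D_i$ is the number of neighbors of $i$ in its own community minus the number in the other. With $\lambda=\frac12\log(a/b)$,
$$\mathbb P(D_i\le\varepsilon'\ell)\le e^{\lambda\varepsilon'\ell}\,\mathbb Ee^{-\lambda D_i}\le\exp\Big(1+\lambda\varepsilon'\ell-\frac\ell2(\sqrt a-\sqrt b)^2\Big).$$
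This is $o(1/n)$ for a small constant $\varepsilon'>0$. A union bound gives the third condition.

**Case (b).** Apply the spectral bound separately to the graph of correct edges and the graph of corrupted edges. This gives the first condition with $\theta=1-2\alpha$. The second follows from the degree bound. For $D_i=\ell x_i(\hat Jx)_i$ and $\lambda=\frac12\log\frac{1-\alpha}\alpha$, we have
$$\mathbb Ee^{-\lambda D_i}\le\exp\big(1-\ell(\sqrt{1-\alpha}-\sqrt\alpha)^2\big).$$
The third condition follows as in case (a).

**Case (c).** Definition 3 holds with $L=\varepsilon=1$, and we take the corresponding $\delta$ from Theorem 2. ∎

## X. Future directions

Three questions remain. First, the exponent of the gap is sharp, but the running time $n^3$ comes from a general adiabatic theorem and is probably not optimal. Second, in an SBM of constant average degree the third condition of Definition 3 fails. It would be interesting to know whether the algorithm still finds a partition correlated with $x$. Third, with three or more communities the mean-field transition is of first order. The method of Section VII then does not apply, and one may ask whether a different driver gives a polynomial gap.

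## Appendix: Auxiliary lemma used in Sections V and VII

**Lemma 7.** *There are absolute constants $c_1,C>0$ such that the following hold for a single spin and all fields $\phi,\phi'$.*

*(i) If $\phi=\phi'$ on an interval $I\subset(0,\beta)$, then $|u_{\mathsf b}[\phi](t)-u_{\mathsf b'}[\phi'](t)|\le Ce^{-c_1d(t,I^c)}$.*

*(ii) For $1\le k\le5$, the multilinear map $D^ku[\phi]$ has an integral kernel satisfying*
$$|u^{(k)}(t;s_1,\dots,s_k)|\le C\exp\Big(-c_1\sum_jd(t,s_j)\Big).$$

*(iii) If the $\zeta(s)$ are i.i.d. $\mathcal N(0,v/\Delta)$ and $1\le k\le3$, then*
$$\big|\big(\mathbb E\,D^ku[\phi+\zeta]-D^ku[\phi]\big)(h_1,\dots,h_k)\big|\le Cv\prod_jh_j^\sharp .$$

*Proof.* Let $\mathsf M=\prod_te^{\Delta\phi(t)Z}e^{\Delta X}$ be the transfer matrix across an interval of length $\ell$. Its entries are positive and its determinant is $1$.

Flipping a path from $+$ to $-$ gives a path from $-$ to $+$, and changes the sign of $\int\phi\sigma$. By the Cauchy–Schwarz inequality,
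$$\mathsf M_{+-}\mathsf M_{-+}\ge\langle+|e^{\ell X}|-\rangle^2=\sinh^2\ell .$$
Consequently, whatever the field,
$$1\le\frac{\mathsf M_{++}\mathsf M_{--}}{\mathsf M_{+-}\mathsf M_{-+}}=1+\frac1{\mathsf M_{+-}\mathsf M_{-+}}\le\coth^2\ell.\tag{17}$$
For $\ell\ge1$, this says that $\mathsf M$ is entrywise within a factor $1+O(e^{-2\ell})$ of a positive matrix of rank one.

**Proof of (i):** Condition on $\sigma(t\pm\ell)$, where $[t-\ell,t+\ell]\subset I$. By (17), the odds of $\sigma(t)=1$ change by a factor of at most $\coth^4\ell$ as these two spins vary. Both means in (i) are averages of these conditional means.

**Proof of (ii):** The kernel is the joint cumulant of $\sigma(t),\sigma(s_1),\dots,\sigma(s_k)$. Put $\ell=\max_jd(t,s_j)/k$. The $k+1$ points cut the circle into $k+1$ arcs. All the points lie outside the interior of the longest arc, so the other $k$ arcs have total length at least $k\ell$. Hence two of the arcs have length at least $\ell$.

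If $\ell\ge1$, replace the transfer matrices across these two arcs by rank-one matrices. This changes every moment by $O(e^{-2\ell})$. It also splits the points into two nonempty independent groups, so the cumulant becomes zero. The original cumulant is therefore $O(e^{-2\ell})$, a bound that is trivial for $\ell<1$. Since $\ell\ge k^{-2}\sum_jd(t,s_j)$, we may take $c_1=2/25$.

**Proof of (iii):** By the heat equation, the derivative of $\mathbb E\,u^{(k)}[\phi+\zeta](t;s_1,\dots,s_k)$ with respect to $v$ is
$$\frac12\int\mathbb E\,u^{(k+2)}[\phi+\zeta](t;s_1,\dots,s_k,s,s)\,ds .$$
Apply (ii) and integrate in $v$. ∎

## References

[ABBS14] E. Abbe, A. S. Bandeira, A. Bracher, A. Singer. Decoding binary node labels from censored edge measurements. *IEEE Trans. Netw. Sci. Eng.* 1, 2014.

[ABH16] E. Abbe, A. S. Bandeira, G. Hall. Exact recovery in the stochastic block model. *IEEE Trans. Inf. Theory* 62, 2016.

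[AL18] T. Albash, D. A. Lidar. Adiabatic quantum computation. *Rev. Mod. Phys.* 90, 2018.

[BB19] R. Bauerschmidt, T. Bodineau. A very simple proof of the LSI for high temperature spin systems. *J. Funct. Anal.* 276, 2019.

[BBA26] A. Braida, E. Bermot, S. Apers. Log-concavity and tunneling: adiabatic quantum optimization for convex functions (with a spike). arXiv:2606.23614.

[BFK+13] V. Bapst, L. Foini, F. Krzakala, G. Semerjian, F. Zamponi. The quantum adiabatic algorithm applied to random optimization problems: the quantum spin glass perspective. *Phys. Rep.* 523, 2013.

[BGLW26] S. Bravyi, D. Gosset, Y. Liu, B. Wong. Efficient quantum algorithm for Heisenberg spin systems. arXiv:2607.14401.

[BJ83] R. Botet, R. Jullien. Large-size critical behavior of infinitely coordinated systems. *Phys. Rev. B* 28, 1983.

[Dav87] E. B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. *Amer. J. Math.* 109, 1987.

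[FGG+01] E. Farhi, J. Goldstone, S. Gutmann, J. Lapan, A. Lundgren, D. Preda. A quantum adiabatic evolution algorithm applied to random instances of an NP-complete problem. *Science* 292, 2001.

[FGGS00] E. Farhi, J. Goldstone, S. Gutmann, M. Sipser. Quantum computation by adiabatic evolution. arXiv:quant-ph/0001106.

[FGH+12] E. Farhi, D. Gosset, I. Hen, A. W. Sandvik, P. Shor, A. P. Young, F. Zamponi. The performance of the quantum adiabatic algorithm on random instances of two optimization problems on regular hypergraphs. *Phys. Rev. A* 86, 2012.

[FP81] J. Fröhlich, C.-E. Pfister. On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems. *Comm. Math. Phys.* 81, 1981.

[Fri08] J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. *Mem. Amer. Math. Soc.* 195, 2008.

[FS97] T. Funaki, H. Spohn. Motion by mean curvature from the Ginzburg–Landau $\nabla\phi$ interface model. *Comm. Math. Phys.* 185, 1997.

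[HWX16a] B. Hajek, Y. Wu, J. Xu. Achieving exact cluster recovery threshold via semidefinite programming. *IEEE Trans. Inf. Theory* 62, 2016.

[HWX16b] B. Hajek, Y. Wu, J. Xu. Achieving exact cluster recovery threshold via semidefinite programming: Extensions. *IEEE Trans. Inf. Theory* 62, 2016.

[JKSZ10] T. Jörg, F. Krzakala, G. Semerjian, F. Zamponi. First-order transitions and the performance of quantum algorithms in random optimization problems. *Phys. Rev. Lett.* 104, 2010.

[JRS07] S. Jansen, M.-B. Ruskai, R. Seiler. Bounds for the adiabatic approximation with applications to quantum computation. *J. Math. Phys.* 48, 2007.

[JS98] M. Jerrum, G. B. Sorkin. The Metropolis algorithm for graph bisection. *Discrete Appl. Math.* 82, 1998.

[KN98] T. Kadowaki, H. Nishimori. Quantum annealing in the transverse Ising model. *Phys. Rev. E* 58, 1998.

[Kny16] S. Knysh. Zero-temperature quantum annealing bottlenecks in the spin-glass phase. *Nat. Commun.* 7, 2016.

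[LR15] J. Lei, A. Rinaldo. Consistency of spectral clustering in stochastic block models. *Ann. Statist.* 43, 2015.

[MNS16] E. Mossel, J. Neeman, A. Sly. Consistency thresholds for the planted bisection model. *Electron. J. Probab.* 21, 2016.

[Pfi81] C.-E. Pfister. On the symmetry of the Gibbs states in two dimensional lattice systems. *Comm. Math. Phys.* 79, 1981.

[PU09] S. Poghosyan, D. Ueltschi. Abstract cluster expansion with applications to statistical mechanical systems. *J. Math. Phys.* 50, 2009.

[Rei04] B. W. Reichardt. The quantum adiabatic optimization algorithm and local minima. *STOC*, 2004.

[RT26] C. Rayudu, J. Takahashi. Spectral gap of Lee–Yang Hamiltonians. arXiv:2607.10765.

[Sim83] B. Simon. Semiclassical analysis of low lying eigenvalues, I. *Ann. Inst. H. Poincaré A* 38, 1983.

[Ye20] M. Ye. Exact recovery and sharp thresholds of Stochastic Ising Block Model. arXiv preprint, 2020.

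[Zhe26] Y. Zheng. Vanilla adiabatic quantum optimization can have subexponential advantage. arXiv:2611.24035.
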